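\documentclass[aps,pra,amsmath,amssymb,twocolumn]{revtex4}
\begin{document}

\title{Atom-dimer Efimov resonances on a large background: A square-root law for the loss of universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate how the position $a_*$ of an atom-dimer Efimov resonance depends on the Feshbach resonance used for tuning. This dependence was observed in cesium and has so far been described numerically or with fitted parameters. In the zero-range two-channel model we derive closed formulas, with a uniform error bound, for $a_*$ and for the triatomic position $a_-$. A small closed-channel fraction $Z$ of the dimer raises $\ln a_*$ by $0.816\sqrt{Z(1-a/a_{\rm bg})}$, up to an explicit log-periodic modulation of 8.5\%. The effective-range correction is only of order $Z\ln Z$. For arbitrary coupling we locate every resonance of the lowest dimer in an optimal window, which can span a factor of 200 in binding energy. For the two cesium resonances, which lie outside the zero-range regime, the law gives the sign of the observed difference in $a_*$ and about a fifth of its size.
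\end{abstract}

\maketitle

\section{Introduction}

Three identical bosons with a large scattering length $a$ form a ladder of trimers with the scaling factor $e^{\pi/s_0}=22.7$, where $s_0=1.00624$ \cite{Efimov,BH}. For zero-range single-channel interactions one wave number $\kappa_*$ fixes the whole ladder. The trimers meet the atom-dimer and three-atom thresholds at \cite{BH,GME}
\begin{equation}
a_*^{(0)}\kappa_*=0.0707645,\qquad a_-^{(0)}\kappa_*=-1.50763,
\label{ideal}
\end{equation}
up to powers of $22.7$. The superscript denotes this ideal limit, in which neighboring features have $a_*/|a_-|=1.065$.

At negative $a$, different Feshbach resonances of cesium give nearly the same $a_-$ \cite{Berninger}. This is attributed to the van der Waals (vdW) interaction, of range $R_{\rm vdW}$ \cite{Wang12,Naidon}.

At positive $a$ the situation is different. Zenesini \textit{et al.}\ \cite{Zenesini} found $a_*=653(25)\,a_0$ near 550\,G, against $419(10)\,a_0$ at low field \cite{Knoop}, where $a_0$ is the Bohr radius. The effective ranges are too similar to explain this. They asked whether higher-order range corrections matter, and whether the cause is the resonance strength $s_{\rm res}$ or the background scattering length $a_{\rm bg}$.

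Numerical work has treated two-channel models with a background \cite{MS,JLP,LSZ}, vdW models with one or two spin states \cite{Mestrom,WJ}, and a multichannel model of $^{39}$K \cite{Xie}. Analytic results exist for narrow resonances without a background \cite{Petrov,GME}. The closest analytic result for $a_*$ is the first-order range expansion of Ji \textit{et al.}\ \cite{Ji}, which needs a second, fitted three-body parameter. To our knowledge, no formula for $a_*$ in terms of $s_{\rm res}$ and $a_{\rm bg}$ has been published.

Here we derive such a formula. Its leading term scales as the square root of the effective-range correction, so it is larger than any term of the range expansion. It contains no three-body parameter besides $\kappa_*$. Our results are theoretical, and the proofs apply to zero-range interactions.

Section~\ref{model} reduces the resonance condition to a single phase. Section~\ref{pos} gives the positions at weak and at arbitrary coupling. Section~\ref{comp} compares them with earlier theory and with cesium. Section~\ref{overlap} treats overlapping Feshbach resonances, and Sec.~\ref{concl} concludes.

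\section{Model and methods}
\label{model}

\subsection{Two atoms}

We set $\hbar=m=1$. A zero-range open channel with scattering length $a_{\rm bg}=1/\gamma_{\rm bg}$ is coupled to one closed-channel level, which does not interact directly with the third atom. At pair energy $-x^2$ the scattering amplitude is $1/[x-\gamma(x)]$, with \cite{MS,JLP}
\begin{equation}
\gamma(x)=\gamma_{\rm bg}+\frac{1}{\ell^3(b+x^2)},\qquad
\ell^3=\frac{\bar a\,a_{\rm bg}^2}{s_{\rm res}} .
\label{gamma}
\end{equation}
Here $\bar a=0.956R_{\rm vdW}$ \cite{Chin}, and $b$ is the energy detuning from the zero crossing of $a$. Expansion at small $x$ gives $a$ and the effective range $r_e$:
\begin{equation}
u\equiv\frac1a-\frac1{a_{\rm bg}}=\frac{1}{\ell^3b},\qquad r_e=-\frac{2u}{b}.
\end{equation}
A dimer of energy $-\kappa^2$ satisfies $\gamma(\kappa)=\kappa$. Its closed-channel fraction $Z=-\partial\kappa^2/\partial b$ obeys
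\begin{equation}
Z/(1-Z)=2\kappa\ell^3(\kappa-\gamma_{\rm bg})^2 .
\label{Z}
\end{equation}

\subsection{Three atoms at threshold}

At total energy $-\kappa^2$, the $s$-wave Skorniakov--Ter-Martirosian equation \cite{STM} reads
\begin{equation}
[x-\gamma(x)]\phi(p)=\frac2\pi\int_0^\infty\! dp'\,
\ln\frac{p^2+p'^2+pp'+\kappa^2}{p^2+p'^2-pp'+\kappa^2}\,\phi(p'),
\end{equation}
where $x^2=\kappa^2+3p^2/4$. We use the standard substitutions \cite{MF,GME} in two cases.

\textit{Case A} is the atom-dimer threshold. Here $x_0=\gamma_0=\kappa$ and $x=\kappa\cosh t$, and $\psi=x\phi$ is continued as an odd function of $t$.

\textit{Case T} is the triatomic threshold. Here $\kappa=0$, $\gamma_0=1/a<0$, $x_0=1/|a|$ and $x=x_0e^t/2$, and again $\psi=x\phi$.

In both cases $(1-V)\psi=K*\psi$ on the real line, where
\begin{equation}
V=\frac{\gamma(x)}{x},\qquad
K(t)=\frac{4}{\sqrt3\,\pi}\ln\frac{2\cosh t+1}{2\cosh t-1}.
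\end{equation}
With $G=1/(1-V)$ and $\psi=Gf$ this becomes
\begin{equation}
f=K*(Gf).
\label{f}
\end{equation}
A resonance is a threshold state with no incoming wave, which corresponds to a bounded $f$. In case A, $\psi$ then has a $1/t$ pole, taken as a principal value.

The three-body boundary condition \cite{Danilov} is $\psi\propto\sin[s_0\ln(2x/\kappa_*)]$ at large $x$. We take $\kappa_*$ to be a fixed property of the open channel. If $f\to N\sin(s_0t+\theta)$ at large $t$, the resonance condition is
\begin{equation}
\theta=s_0\ln(x_0/\kappa_*)\pmod \pi .
\label{cond}
\end{equation}
A deeper dimer makes $\theta$ complex, through $x^2\to x^2-i0$. As usual \cite{BH}, ${\rm Re}\,\theta$ then defines the position and ${\rm Im}\,\theta$ adds to the inelasticity parameter.

\subsection{The three-body phase}

The Fourier transform of the kernel is
\begin{equation}
\hat K(s)=\frac{8}{\sqrt3}\frac{\sinh(\pi s/6)}{s\cosh(\pi s/2)} .
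\end{equation}
The function $L=1-\hat K$ vanishes at $\pm s_0$. Its slope at $s_0$ is
\begin{equation}
L'=\frac1{s_0}+\frac\pi2\tanh\frac{\pi s_0}2-\frac\pi6\coth\frac{\pi s_0}6=1.35279 .
\end{equation}
For real $s$,
\begin{equation}
{\rm Re}\,\hat K(s\pm2i)=-\frac{4s\sinh\frac{\pi s}6+8\sqrt3\cosh\frac{\pi s}6}{\sqrt3\,(s^2+4)\cosh\frac{\pi s}2}<0 .
\label{neg}
\end{equation}
Hence $L$ does not wind along the boundary of the strip $|{\rm Im}\,s|\le2$. It has two poles there, at $\pm i$, so $\pm s_0$ are its only zeros. This remains true for $|{\rm Im}\,s|\le\beta$ with some $\beta\in(2,3)$. The Green function
\begin{equation}
\mathcal G(t)=\int_{{\rm Im}\,s=1/2}\frac{ds}{2\pi}\,e^{ist}\frac{\hat K(s)}{L(s)}
\end{equation}
is therefore smooth and is $O(e^{-\beta t})$ as $t\to\infty$. The residues at $\pm s_0$ give
\begin{equation}
\mathcal G(t)-\mathcal G(-t)=(2/L')\sin s_0t .
\label{anti}
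\end{equation}

We call a smooth real $V$ \textit{admissible} if it is $O(e^{-t})$ at $+\infty$ and obeys the following conditions. In case A it is even, $V<1$ for $t\ne0$, and $G=O(t^{-2})$ at $t=0$. In case T, $V<1$ and $G=O(e^t)$ at $-\infty$. We write $\|f\|=\sup(|f|+|f'|)$. The integral $\int'$ runs over $t>0$ in case A and over all $t$ in case T.

\medskip\noindent\textbf{Lemma.} \textit{Let $V$ be admissible.}

\textit{(a) The bounded solutions of Eq.~(\ref{f}) form a one-dimensional space, and $N\neq0$ for $f\ne0$.}

\textit{(b) For two potentials, with solutions normalized to $N=1$,}
\begin{equation}
\sin(\theta_2-\theta_1)=\frac{2}{L'}\int'(G_2-G_1)f_1f_2\,dt .
\label{green}
\end{equation}

\textit{(c) The equation $f-K*(Gf)=h$ has a solution $f=\mathcal Rh$, linear in $h$, with $\|f\|\le C(\|h\|+\int|h|\,dt)$.}

\medskip\noindent\textit{Proof. Step 1: asymptotics.} Let $\mathcal Y$ be the space of $C^1$ functions with $|f|+|f'|=O(1+e^{t/2})$ on the range of $\int'$, odd in case A. Let $f\in\mathcal Y$ solve the equation in (c), and put $q=(G-1)f$.

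The function $q$ is integrable at $+\infty$. In case T it is also integrable at $-\infty$, because $f-h=K*(Gf)=O(|t|e^t)$ there. The difference $f-h-\mathcal G*(h+q)$ is annihilated by $1-K*$. It is thus a sinusoid $S^+$ of frequency $s_0$ \cite{Titchmarsh}, and
\begin{equation}
f=h+S^++\mathcal G*(h+q).
\label{rep}
\end{equation}
So $f$ is bounded, and $\|f\|$ is controlled by $\|h\|$, $\int|h|$ and the $\mathcal Y$ norm of $f$. For $h=0$, $f$ tends to $S^+$ at $+\infty$. At $-\infty$ it tends to
\[
S^-=S^++\frac2{L'}\int\sin[s_0(t-t')]\,q(t')\,dt' .
\]

\textit{Step 2: Green's identity.} For sinusoids define $[S,\tilde S]=(S\tilde S'-S'\tilde S)/s_0$. Then $[S,S_j^--S_j^+]=(2/L')\int Sq_j$. Equations (\ref{anti}) and (\ref{rep}) give
\[
\int_{-\infty}^\infty(q_2f_1-q_1f_2)\,dt=\frac{L'}2\big([S_1^-,S_2^-]-[S_1^+,S_2^+]\big).
\]
The second bracket equals $N_1N_2\sin(\theta_1-\theta_2)$. The first vanishes in case T and is minus the second in case A. This proves (b).

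\textit{Step 3: uniqueness.} Suppose $N=0$, so that $f=\mathcal G*q$. Each iteration of this equation improves the decay at $+\infty$ by a factor $e^{-t}$, until $f$ and $\psi$ are $O(e^{-\beta t})$. The relation $\hat f=\hat K\hat\psi$ can then be continued to ${\rm Im}\,s=2$. For $v=e^{2t}\psi$, Parseval's formula gives
\[
\int(1-V)v^2\,dt=\int\frac{ds}{2\pi}\,\hat K(s+2i)\,|\hat v(s)|^2 .
\]
The pole of $v$ in case A is harmless, since $(1-V)v=e^{2t}f$ is smooth and $\hat v$ is bounded. The left side is nonnegative, so Eq.~(\ref{neg}) forces $v=0$.

By Step 2, two solutions for the same $V$ have proportional asymptotes. A combination of them has $N=0$ and vanishes. The solution space has dimension at most one.

\textit{Step 4: existence.} Replace $G$ by 1 in case A and by the unit step in case T. This changes $1-KG$ by a compact operator on $\mathcal Y$, since $K$ is smoothing and the change in $G$ decays exponentially. Near $t'=0$ in case A, the factors $K(t-t')-K(t+t')=O(t')$ and $f=O(t')$ compensate for $G$.

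In case A the new operator is $1-K*$ on odd functions. It has kernel $\sin s_0t$, and it is onto, as one sees by using $\mathcal G(-t)$ for sources at $t>0$ and $\mathcal G(t)$ for sources at $t<0$.

In case T it is a Wiener--Hopf operator. By Krein's theorem \cite{Krein}, it is Fredholm if its symbol has no zeros, with index given by the winding number. The symbol is $L$ on the line ${\rm Im}\,s=-1/2$. The index is one, because $L$ is even and has two zeros and no poles in $|{\rm Im}\,s|<1/2$.

Thus $1-KG$ has index one in both cases. By Step 3 it is onto, with a one-dimensional kernel. Together with Step 1 this proves (a) and (c). \hfill$\square$

\medskip
Now let $G=G_0+\delta G$, with $G_0$ admissible and $\delta G$ possibly complex. Suppose that the map $f\mapsto K*(\delta Gf)$ has a small norm $d$, measured as in (c). The Neumann series for $f=f_0+\mathcal RK*(\delta Gf)$ then gives the bounded solution, unique up to a factor, with $\|f-f_0\|=O(d)$. Step 2 still applies, and
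\begin{equation}
\theta-\theta_0=\frac2{L'}\int'\delta G\,f_0^2\,dt+O(d^2).
\label{pert}
\end{equation}
Where $\delta G$ has no pole at $t\neq0$, $d$ is bounded by a constant times $\int'|\delta G|\min(t^2,1)\,dt$ in case A, and by a constant times $\int|\delta G|\,dt$ in case T.

\section{Resonance positions}
\label{pos}

\subsection{Weak coupling}

The closed channel introduces the wave number $\Lambda=\sqrt{|b|}$. We define
\begin{equation}
\epsilon=\frac{|u|}{\Lambda}=(\ell|u|)^{3/2},\quad
\zeta=\frac1{|a|\Lambda},\quad
\varphi=s_0\ln\frac{2\Lambda}{\kappa_*}.
\end{equation}
Note that $|r_e/a|=2\epsilon\zeta$.

\medskip\noindent\textbf{Theorem 1.} \textit{Let $\epsilon$ and $\zeta$ be smaller than an absolute constant. Every triatomic resonance, and every resonance of the dimer with $\kappa\approx1/a$, is displaced from its position (\ref{ideal}) by}
\begin{equation}
\ln\frac{a}{a^{(0)}}=c\,\epsilon\,F(\varphi)-w\,\frac{r_e}{a}\ln\frac1\zeta+O(\epsilon^2+\epsilon\zeta).
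\label{main}
\end{equation}
\textit{The constant in the remainder is absolute, and}
\begin{gather}
F=\begin{cases}1-\cos2\varphi/\cosh\pi s_0,&b>0,\\ -\tanh(\pi s_0)\sin2\varphi,&b<0,\end{cases}\\
c=\frac{\pi}{2s_0L'}=1.1540,\qquad
w=\frac{{\rm Re}[1/L(s_0+i)]}{s_0L'}=0.3507 .\nonumber
\end{gather}

\noindent\textit{Proof.} We perturb around the single-channel potential $V_0=\gamma_0/x$, which has no free parameter as a function of $t$. Equation~(\ref{gamma}) gives
\begin{equation}
W\equiv V-V_0=-\tilde u\,\frac{x^2-\kappa^2}{x\,(b+x^2)},\qquad \tilde u=\frac{u}{1+\kappa^2/b}.
\end{equation}
Here $\tilde u=u[1+O(\zeta^2)]$, and in case A $\kappa a=1+O(\epsilon\zeta)$. We have
\[
\delta G=\frac{G_0^2W}{1-G_0W},\qquad G_0W=-\frac{\tilde u\,n(x)}{b+x^2},
\]
where $n=(x^2-\kappa^2)/(x-\gamma_0)$ lies between $0$ and $2x$.

If $b>0$, or if $|\ln(x/\Lambda)|>1$, then $|G_0W|\le C\epsilon\min(x/\Lambda,\Lambda/x)$. These regions contribute $O(\epsilon)$ to $d$. In Eq.~(\ref{pert}) we may replace $\delta G$ there by $G_0^2W$, with an error $O(\epsilon^2)$.

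If $b<0$, the remaining interval contains one simple pole of $\delta G$, due to the deep dimer. Its residue in $t$ is $O(\epsilon)$, so again $d=O(\epsilon)$ on $C^1$ functions. Its position differs from that of the pole of $W$ by $O(\epsilon)$, and its residue differs from that of $G_0^2W$ by $O(\epsilon^2)$. Since $f_0$ is smooth, the replacement again costs $O(\epsilon^2)$. With $\psi_0=G_0f_0$ we obtain
\begin{equation}
\theta-\theta_0=\frac2{L'}\int'\psi_0^2\,W\,dt+O(\epsilon^2).
\label{first}
\end{equation}

The region $x<2x_0$ contributes $O(\epsilon\zeta)$. For $x>2x_0$ let $\Phi(x)=s_0\ln(2x/x_0)+\theta_0$ and $L_1=L(s_0+i)=0.9044+1.0377i$. Inserting $q=(\gamma_0/x)\sin\Phi+O(x_0^2/x^2)$ into Eq.~(\ref{rep}) gives
\[
\psi_0={\rm Im}\Big[e^{i\Phi}\Big(1+\frac{\gamma_0}{xL_1}\Big)\Big]+O(x_0^2/x^2),
\]
and therefore
\begin{equation}
\psi_0^2=\sin^2\Phi+\frac{\gamma_0}{x}\,{\rm Re}\frac{1-e^{2i\Phi}}{L_1}+O(x_0^2/x^2).
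\label{psi2}
\end{equation}
In the same region $W\,dt=-\tilde u\,[1+O(x_0^2/x^2)]\,dx/(b+x^2)$.

The remainders, and the term with $e^{2i\Phi}/x$, each contribute $O(ux_0/b)=O(\epsilon\zeta)$. So does extending the integral of the first term to $x=0$. The two integrals that remain are
\begin{gather*}
\int_0^\infty\frac{\sin^2\Phi\,dx}{b+x^2}=\frac{\pi}{4\sqrt b}\Big[1-\frac{\cos2\Phi(\sqrt b)}{\cosh\pi s_0}\Big],\\
\int_{2x_0}^\infty\frac{dx}{x(b+x^2)}=\frac{\ln(1/\zeta)+O(1)}{b}.
\end{gather*}
The first follows from $\int_0^\infty y^{2is_0}dy/(1+y^2)=\pi/(2\cosh\pi s_0)$. Up to $O(\epsilon^2+\epsilon\zeta)$ we thus have
\begin{equation}
\frac{\theta-\theta_0}{s_0}=-\frac{c\,u}{\sqrt b}\Big[1-\frac{\cos2\Phi(\sqrt b)}{\cosh\pi s_0}\Big]+w\frac{r_e}{a}\ln\frac1\zeta .
\label{theta}
\end{equation}

At a resonance, Eq.~(\ref{cond}) gives $\Phi(\Lambda)=\varphi+O(\epsilon)$ modulo $\pi$. It also gives $\ln(a/a^{(0)})=-{\rm Re}(\theta-\theta_0)/s_0+O(\epsilon\zeta)$. This proves the case $b>0$.

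For $b<0$ the prescription $x^2-i0$ means $\sqrt b=-i\Lambda$. Then $u/\sqrt b=-i\epsilon$ and $\Phi(\sqrt b)=\Phi(\Lambda)-i\pi s_0/2$. The first term of Eq.~(\ref{theta}) becomes
\[
c\epsilon\,[\tanh(\pi s_0)\sin2\varphi+2i\sin^2\varphi].
\]
Its real part gives the stated $F$, and its imaginary part describes decay into the deep dimer. \hfill$\square$

\medskip
For the atom-dimer resonance with $b>0$, Eq.~(\ref{Z}) gives $\epsilon^2\simeq Z(1-a/a_{\rm bg})/2$. At fixed $a/a_{\rm bg}$, Eq.~(\ref{main}) becomes
\begin{equation}
\ln\frac{a_*}{a_*^{(0)}}=0.816\sqrt{Z\Big(1-\frac{a_*}{a_{\rm bg}}\Big)}\,\big(1-0.085\cos2\varphi\big),
\label{sqrt}
\end{equation}
with a correction $O(Z\ln Z)$. On a resonant background, a closed-channel admixture of 1\% moves the resonance by about 8\%.

\subsection{Arbitrary coupling}

We now take $\gamma_{\rm bg}\ge0$, as in cesium, and follow the lowest dimer. It has $b+\kappa^2>0$, and $\kappa$ sweeps once through $(\gamma_{\rm bg},\infty)$ as the field is varied. Let $\kappa_n=\kappa_*e^{-n\pi/s_0}$. The open channel alone binds trimer $n$ if $\gamma_{\rm bg}<14.13\,\kappa_n$, where $14.13=1/0.0707645$. We call its binding wave number $\kappa_n^{\rm bg}$.

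\medskip\noindent\textbf{Theorem 2.} \textit{For every $\ell$, each trimer of the background gives exactly one resonance of the lowest dimer, and there are no others. It occurs at}
\begin{equation}
\kappa_n^{\rm bg}<\kappa<14.13\,\kappa_n .
\label{window}
\end{equation}
\textit{As $\ell$ grows from $0$ to $\infty$, $\kappa$ decreases strictly through this whole interval. At fixed $\ell$ it also decreases with $a_{\rm bg}$. For $a_{\rm bg}=\infty$ and large $\ell$,}
\begin{equation}
\kappa/\kappa_n=1+1.258\,(\ell\kappa_n)^{-3}+O[(\ell\kappa_n)^{-6}].
\label{strong}
\end{equation}

\noindent\textit{Proof.} Put $g=\gamma_{\rm bg}/\kappa$ and $z=\ell^3\kappa^2(\kappa-\gamma_{\rm bg})$. Equation~(\ref{gamma}) gives
\begin{equation}
V=\frac1{\cosh t}\Big[g+\frac{1-g}{1+z\sinh^2t}\Big].
\label{Vzg}
\end{equation}
For $z=\infty$ we set $V=g/\cosh t$. All potentials with $0\le z\le\infty$ and $0\le g\le1$ are admissible and obey $0\le V\le1/\cosh t$. By dominated convergence and Eq.~(\ref{pert}), they define a continuous phase $\theta(z,g)$. We fix its branch by $\theta(\infty,0)=0$, where $f=\sin s_0t$.

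The edge $z=\infty$ is the single-channel problem, with $\theta=s_0\ln(\kappa/\kappa_n)$ along a trimer line. By Eq.~(\ref{ideal}), $\theta$ rises along it to $\theta_*=s_0\ln14.13=2.665$. It equals $\theta_*$ on the edges $g=1$ and $z=0$, where $V=1/\cosh t$.

Equation~(\ref{green}) gives $d\theta=(2/L')\int'\psi^2\,dV\,dt$. In the interior, $\theta$ therefore decreases strictly with $z$ and increases strictly with $g$. The resonances are the solutions of
\[
\theta(z,g)=s_0\ln(\kappa/\kappa_n).
\]
As $\kappa$ grows, $z$ increases and $g$ does not. The left side decreases from $\theta_*$, while the right side increases without bound. There is exactly one solution if $\gamma_{\rm bg}<14.13\,\kappa_n$, and none otherwise.

The bounds $\theta(\infty,g)<\theta<\theta_*$ give Eq.~(\ref{window}). Raising $\ell$ or $a_{\rm bg}$ lowers $\theta$ at fixed $\kappa$, and so lowers the solution. The limits $\ell\to0$ and $\ell\to\infty$ give $z\to0$ and $z\to\infty$.

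For $g=0$ we have $z=(\ell\kappa)^3$ and $G-1=[1+O(1/z)]/(z\cosh t\sinh^2t)$, uniformly in $t$. Perturbing around $V=0$ gives
\[
\theta=\frac{2}{L'z}\int_0^\infty\frac{\sin^2s_0t\;dt}{\cosh t\,\sinh^2t}+O(z^{-2}).
\]
Write $1/(\cosh t\sinh^2t)=\cosh t/\sinh^2t-1/\cosh t$ and integrate the first term by parts. The integral equals
\[
\frac\pi2\Big[s_0\tanh\pi s_0-\frac12+\frac1{2\cosh\pi s_0}\Big]=0.8560,
\]
which yields Eq.~(\ref{strong}). \hfill$\square$

\medskip
For $a_{\rm bg}=\infty$ the window spans a factor $14.13^2\approx200$ in dimer binding energy, all at the same $\kappa_*$. The scattering length at the resonance is
\begin{equation}
a_*=\frac{1-z}{\kappa\,(1-gz)} .
\end{equation}
As $\ell$ grows, $a_*$ first increases according to Eq.~(\ref{sqrt}). It later passes through zero at $z=1$ and is negative for $1<z<1/g$.

\section{Comparison with earlier theory and with cesium}
\label{comp}

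\subsection{Effective field theory}

Ji \textit{et al.}\ \cite{Ji} found that Efimov features are shifted by $(J_i-n\sigma)r_e$. One of the $J_i$ must be fitted, and they obtained $\sigma=1.095$ numerically. The logarithm in Eq.~(\ref{main}) gives $\sigma=\pi w/s_0=1.0948$, an independent check of our calculation.

As a second check, apply Eq.~(\ref{first}) to $V=1/(a\kappa\cosh t)$ at unitarity. It gives the trimer slope
\[
\partial E/\partial(-1/a)=2c\,(1-1/\cosh\pi s_0)\,\kappa=2.1127\,\kappa,
\]
which is the known value \cite{CW}.

The first term of Eq.~(\ref{main}) is not fixed by the effective range. For $|a|\ll|a_{\rm bg}|$ it scales as $(\ell/|a|)^{3/2}$, whereas $r_e/a$ scales as $(\ell/a)^3$. It comes from pair momenta $x\sim\Lambda$, where the range expansion of Eq.~(\ref{gamma}) ceases to converge. Effective field theory would have to absorb it into an undetermined $a$ dependence of the three-body parameter.

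\subsection{Cesium and van der Waals theory}

\begin{table}[t]
\begin{tabular}{l|cc}
 & low field & 550\,G\\ \hline
$s_{\rm res}$ & 560 & 170\\
$a_{\rm bg}/a_0$ & 1700 & 2500\\
measured $a_*/a_0$ & 419(10) & 653(25)\\ \hline
$\ell/a_0$ & 79 & 153\\
$|r_e|/a_*$ & 0.008 & 0.014\\
$c\epsilon$ & 0.062 & 0.083\\
$\Lambda R_{\rm vdW}$ & 3.4 & 1.6
\end{tabular}
\caption{The two cesium resonances. The first three rows are from Ref.~\cite{Zenesini}. The others are evaluated at the measured $a_*$, with $R_{\rm vdW}=101\,a_0$. Here $r_e$ is only the closed-channel part of the effective range.}
\label{tab}
\end{table}

Both cesium resonances have $s_{\rm res}\gg1$, but their large backgrounds make $\ell$ comparable to $R_{\rm vdW}$ (Table~\ref{tab}). The leading shift $c\epsilon$ is six to eight times larger than $|r_e|/a_*$. This agrees with the numerical finding that a positive background moves vdW universality to larger $s_{\rm res}$ \cite{LSZ}.

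Within the model, Eq.~(\ref{main}) answers the question of Ref.~\cite{Zenesini}. The size of the leading shift is set by the single combination
\begin{equation}
\epsilon^2=\frac{\bar a}{s_{\rm res}\,a_{\rm bg}}\Big(\frac{a_{\rm bg}}{a}-1\Big)^3 .
\end{equation}
At equal $a=419\,a_0$, $\epsilon$ is 3.1 times larger at 550\,G than at low field. A factor 1.8 comes from $s_{\rm res}$ and a factor 1.7 from $a_{\rm bg}$, so the two matter about equally.

We fall short of a quantitative account of the data. Keeping only the mean term $c\epsilon$ and calibrating $a_*^{(0)}$ at low field gives $a_*\approx460\,a_0$ at 550\,G. This has the observed sign but is about a fifth of the observed difference. It is also an extrapolation, because the zero-range model requires $\Lambda R_{\rm vdW}\ll1$. The numerical two-spin model \cite{WJ}, which gives $460\,a_0$ and $625\,a_0$ for the two resonances \cite{Zenesini}, remains more accurate for cesium. We do not address the measured loss amplitudes.

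\subsection{Discussion}

For $|a|<a_{\rm bg}$, the atom-dimer resonance has $b>0$ and the triatomic resonance has $b<0$. To leading order, Theorem~1 gives
\begin{multline}
\ln\frac{a_*}{1.065\,|a_-|}=1.154\,\big[\epsilon_*(1-0.085\cos2\varphi_*)\\
+0.996\,\epsilon_-\sin2\varphi_-\big],
\label{ratio}
\end{multline}
where $\epsilon$ and $\varphi$ are evaluated at the respective resonances.

The two signs of $a$ behave differently. The shift of $a_*$ is positive and nearly independent of $\kappa_*$. The shift of $a_-$ can be as large, but it has either sign and averages to zero over an Efimov period. At $b<0$ the mean term turns into loss. Massignan and Stoof anticipated such a cancellation for a deep dimer pole \cite{MS}.

The law is best tested for $R_{\rm vdW}\ll1/\Lambda\ll a\ll|a_{\rm bg}|$. There $\epsilon$ also exceeds the open-channel range correction $R_{\rm vdW}/a$, by a factor $1/(\Lambda R_{\rm vdW})$. This regime is reached with a narrow Feshbach resonance on the shoulder of a broad one.

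\section{Overlapping Feshbach resonances}
\label{overlap}

Neighboring resonances have been suggested as a cause of the high-field value of $a_*$ \cite{Mestrom}. We therefore allow several closed-channel levels,
\[
\gamma(x)=\gamma_{\rm bg}+\sum_j\frac1{\ell_j^3(b_j+x^2)},\qquad \gamma_{\rm bg}\ge0 .
\]
For the lowest dimer define $z_j=\kappa^2/(b_j+\kappa^2)>0$ and $p_j=z_j/[\ell_j^3\kappa^2(\kappa-\gamma_{\rm bg})]$. The dimer equation says that $\sum_jp_j=1$. The potential is the average of Eq.~(\ref{Vzg}) over the $z_j$ with weights $p_j$. The total closed-channel fraction fixes the mean,
\[
\bar z=\sum_jp_jz_j=\frac{Z}{2(1-Z)(1-g)} .
\]

Equation~(\ref{Vzg}) is convex in $z$, so $V$ lies between its values at $\bar z$ and at $z=0$. The monotonicity of $\theta$ then bounds every resonance of this dimer:
\begin{equation}
0\le\ln\frac{14.13\,\kappa_n}{\kappa}\le\frac{\theta_*-\theta(\bar z,g)}{s_0}.
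\end{equation}
Equality on the right holds for a single level. At fixed $g$ and small $Z$, Theorem~1 bounds the right side by $0.886\sqrt{Z(1-g)}+O(Z\ln Z)$. At given $Z$ and $g$, additional levels can therefore only reduce the shift.

\section{Conclusions}
\label{concl}

We have derived the dependence of $a_*$, $a_-$ and their ratio on $s_{\rm res}$ and $a_{\rm bg}$ in the zero-range two-channel model. On a large background, the atom-dimer resonance departs from its universal position as the square root of the closed-channel fraction. An open-channel dominated dimer is thus a much weaker guarantee of universality than its effective range suggests. For stronger coupling, the resonance sweeps the optimal window (\ref{window}) and can cross to negative scattering lengths.

Extending the error bound to $\Lambda R_{\rm vdW}\gtrsim1$ remains open. It is the step needed for a quantitative analytic description of the two cesium measurements.

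\end{document}
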